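\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L_{2s}}
\newcommand{\ep}{\varepsilon}

\title{Liouville theorems for fractional parabolic equations\\ in a half space for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $u_t+(-\Delta)^su=u^p$ in a half space, with zero exterior data, has no nontrivial nonnegative bounded ancient solution, for any $p>1$, $0<s<1$ and $n\ge1$. Chen and Wu obtained this for entire solutions when $n\ge3$ and $p\le\frac{n-1+2s}{n-1}$. In fact we need boundedness only in slabs parallel to the boundary, and we need no bound at all if the solution is monotone in the normal direction. The results appear to be new even for stationary solutions, and they extend to more general nonlinearities and to epigraphs.

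The main tool is a pointwise estimate for the quotient of $u^p$ by a positive supersolution of the linearized equation. It replaces the usual reduction to a Liouville theorem in $\R^{n-1}$.
\end{abstract}

\section{Introduction}

We study nonnegative solutions of
\begin{equation}\label{P}
\begin{cases}
\dfrac{\partial u}{\partial t}+(-\Delta)^su=f(u),&(x,t)\in\Omega\times(-\infty,T),\\[1mm]
u=0,&(x,t)\in(\R^n\setminus\Omega)\times(-\infty,T),
\end{cases}
\end{equation}
where $n\ge1$, $0<s<1$ and $T\le+\infty$. The main case is the half space $\Omega=\R^n_+=\{x=(x_1,x')\mid x_1>0\}$ with $f(u)=u^p$. Such solutions are called ancient, and entire if $T=+\infty$.

The fractional Laplacian acts in $x$ by
\[
(-\Delta)^sv(x)=P.V.\int_{\R^n}(v(x)-v(y))K(x-y)\,dy,\qquad K(y)=\frac{C_{n,s}}{|y|^{n+2s}},
\]
and we write $\cH=\partial_t+(-\Delta)^s$. For $R>0$ put
\[
\|v\|_R=R^{2s}\int_{\R^n}\frac{|v(y)|}{(R+|y|)^{n+2s}}\,dy,\qquad \cL=\{v\mid \|v\|_1<\infty\}.
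\]
We call $v$ \emph{regular at} $(x,t)$ if $v(\cdot,t)$ belongs to $\cL$ and is $C^{1,1}$ near $x$, and $v(x,\cdot)$ has a left derivative at $t$. Then $\cH v(x,t)$ is defined. A \emph{solution} of \eqref{P} is a nonnegative $u\in C(\R^n\times(-\infty,T))$ that satisfies \eqref{P} pointwise, with $u(\cdot,t)\in C^{1,1}_{loc}(\Omega)\cap\cL$ for each $t$ and $\partial_tu\in C(\Omega\times(-\infty,T))$.

Liouville theorems in a half space are needed whenever a rescaling argument is carried out near a boundary. For $-\Delta u=u^p$, Gidas and Spruck \cite{GS} treated $p\le\frac{n+2}{n-2}$. Dancer \cite{D} showed that bounded solutions increase in $x_1$, let $x_1\to\infty$, and so reached $p<\frac{n+1}{n-3}$. Chen, Lin and Zou \cite{CLZ} excluded bounded solutions for all $p>1$ by proving convexity in $x_1$. Dupaigne, Sirakov and Souplet \cite{DSS} did the same for monotone solutions, and Li and Souplet \cite{LS} recently found another proof, which also covers systems.

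For $u_t-\Delta u=u^p$, Dancer's reduction is due to Pol\'a\v cik, Quittner and Souplet \cite{PQS}, and the optimal whole space theorem to Quittner \cite{Q}. A whole space analogue for $(\partial_t-\Delta)^s$ was recently proved by Guo, Ouyang and Xie \cite{GOX}.

For $(-\Delta)^su=u^p$ in $\R^n_+$, bounded solutions were excluded for $p<\frac{n-1+2s}{n-1-2s}$ by Quaas and Xia \cite{QX} and by Fall and Weth \cite{FW}. The classification of stable solutions \cite{DDW} offers a way to enlarge this range, but it still restricts $p$ in high dimensions. Chen, Guo and Wu \cite{CGW} recently proved monotonicity for stationary solutions that are bounded in slabs.

The closest work to ours is that of Chen and Wu \cite{CW}. They proved the monotonicity of entire solutions of \eqref{P} in $\R^n_+$ when $f(0)=0$ and $f'(0)\le0$. They deduced that, for $f(u)=u^p$, no nontrivial bounded entire solution exists if
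\begin{equation}\label{old}
n\ge3,\qquad 1<p\le\frac{n-1+2s}{n-1}.
\end{equation}
We know of no result covering all $p>1$ in all dimensions, even for bounded stationary solutions.

The proof in \cite{CW} applies a nonexistence theorem in $\R^{n-1}$ to the limit of $u$ as $x_1\to\infty$. This cannot work for all $p$, since the limit equation has bounded positive steady states at its Sobolev exponent. For ancient solutions it cannot work for any $p$, because of the solution $((p-1)(T-t))^{-1/(p-1)}$. Convexity in $x_1$ is not available either, as solutions behave like $x_1^s$ at the boundary. We use instead the following two ingredients.

\begin{theorem}[Quotient estimate]\label{QE}
Let $p>1$, $R>0$ and $I=[t_0-R^{2s},t_0]$. Let $u,w\ge0$ on $\R^n\times I$, with $u(\cdot,t),w(\cdot,t)\in\cL$ for $t\in I$. Assume that both are continuous on $\overline{B_R}\times I$ and that $w>0$ there. Suppose that, at each point of $B_R\times(t_0-R^{2s},t_0]$ where $u>0$, both functions are regular and
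\begin{equation}\label{hyp}
\frac{\cH w}{w}\ge p\,\frac{\cH u}{u}.
\end{equation}
Then, with $C=C(n,s,p)$,
\[
u^p(x,t_0)\le C\,w(x,t_0)\,\sup_{t\in I}\frac{\|u(\cdot,t)\|_R^p}{\|w(\cdot,t)\|_R},\qquad x\in B_{R/2}.
\]
\end{theorem}

The point is that neither a bound nor a sign is required of the potential $\cH u/u$. Suppose that $\cH u=u^p$ and that $u$ increases in $x_1$. Then $w=u(x+he_1,t)-u(x,t)$ satisfies \eqref{hyp}. For large $h$, the values of $w$ outside $\R^n_+$ make $\|w\|_R$ at least comparable to $\|u\|_R$. This leads to
\[
u^p\le C(U-u),\qquad U=\lim_{x_1\to\infty}u,
\]
with one constant in the whole half space. Letting $x_1\to\infty$ forces $U=0$.

Comparing a power of $u$ with a derivative of $u$ goes back to Friedman and McLeod \cite{FM}. The solution is also compared with its normal limit in \cite{LS}, by energy methods. Our way of localizing the maximum is modelled on the proof of the Harnack inequality in \cite{CS}. The absence of a waiting time is a nonlocal effect, known for the fractional heat equation \cite{BSV}.

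For the second ingredient, let
\[
\Sigma_\lambda=\{x\mid x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x'),\qquad c_0=\int_{\{y_1>1\}}K(y)\,dy.
\]

\begin{theorem}[Maximum principle for antisymmetric functions]\label{MP}
Let $\lambda>0$, $T'\in\R$, and let $\Omega\subset\R^n_+$ be open. Let $W\in C(\R^n\times(-\infty,T'])$ satisfy $W(x^\lambda,t)=-W(x,t)$. Assume that $W$ is regular for $x\in\Sigma_\lambda\cap\Omega$, that $W\le0$ for $x\in\Sigma_\lambda\setminus\Omega$, and that
\[
0<M:=\sup_{\Sigma_\lambda\times(-\infty,T']}W<\infty.
\]
Then there is $(x,t)\in(\Sigma_\lambda\cap\Omega)\times(-\infty,T']$ with $W(x,t)>0$ and
\[
\cH W(x,t)\ge\frac{c_0M}{(\lambda-x_1)^{2s}}+\int_{\{y_1>2\lambda\}}W(y,t)\big(K(x^\lambda-y)-K(x-y)\big)\,dy.
\]
\end{theorem}

The first term on the right is the one behind the narrow region principles of \cite{CLL,CW}. We keep the second term because it allows us to move the plane without passing to a limit equation.

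We say that $u$ is \emph{bounded in slabs} if it is bounded on $\Sigma_\Lambda\times(-\infty,T']$ for all $\Lambda>0$ and $T'<T$.

\begin{theorem}[Monotonicity in a half space]\label{MON}
Let $f\in C^1([0,\infty))$, $f(0)=0$ and $f'(0)\le0$. Let $u$ be a solution of \eqref{P} in $\Omega=\R^n_+$ that is bounded in slabs and satisfies
\begin{equation}\label{tail}
\sup_{x'\in\R^{n-1},\ t\le T'}\int_{\R^n}\frac{u(y,t)}{(1+|y-(0,x')|)^{n+2s}}\,dy<\infty\qquad\text{for all }T'<T.
\end{equation}
Then $u$ is nondecreasing in $x_1$. It is strictly increasing in $x_1>0$ at each time $t$ for which $u(\cdot,t)\not\equiv0$.
\end{theorem}

Our Liouville theorems concern functions $f\in C^1([0,\infty))$ such that, for some $p>1$,
\begin{equation}\label{F}
f(0)=0,\qquad \frac{f(r)}r\ \text{is nondecreasing},\qquad rf'(r)\ge pf(r),\qquad \sup f>0.
\end{equation}
Examples are $u^p$, $u^p+u^q$ with $q>p$, $u^p-u$ and $e^u-1-u$. The main result is the following.

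\begin{theorem}[Nonexistence]\label{MAIN}
Let $n\ge1$, $0<s<1$, and let $f(u)=u^p$ with any $p>1$, or more generally let $f$ satisfy \eqref{F}. Let $u$ be a solution of \eqref{P} in $\Omega=\R^n_+$. Assume that either

(a) $u$ is bounded in slabs, or

(b) $u$ is nondecreasing in $x_1$.

\noindent Then $u\equiv0$.
\end{theorem}

\begin{remark}
Theorem \ref{MAIN} removes both restrictions in \eqref{old}, and it requires neither global boundedness nor existence for all future times. For stationary solutions it gives the fractional counterparts of the theorems of \cite{CLZ,DSS} on $u^p$. The range $p>1$ is optimal: for $f(u)=u$, the solution $e^t(x_1)_+^s$ satisfies both (a) and (b). We do not decide whether (a) and (b) can both be dropped. For large $p$ that question is open even for $-\Delta u=u^p$; see \cite{LS}.
\end{remark}

The method applies to other domains as well.

\begin{theorem}\label{EPI}
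Let $f$ satisfy \eqref{F}, and let $\Omega=\{x\mid x_1>g(x')\}$, where $g$ is continuous and $g(x')\ge-L(1+|x'|)$ for some $L\ge1$.

(i) Every solution of \eqref{P} that is nondecreasing in $x_1$ vanishes identically.

(ii) If $n\ge2$ and $g(x')\to+\infty$ as $|x'|\to\infty$, then every stationary solution of \eqref{P} vanishes identically.
\end{theorem}

Theorems \ref{QE} and \ref{MP} are proved in Section 2, and Theorems \ref{MON} and \ref{MAIN} in Section 3. Section 4 completes the proof of Theorem \ref{EPI}. The Appendix contains a continuity lemma. The letters $c,C$ denote positive constants that may change from line to line.

\section{Maximum principles}

\begin{proof}[Proof of Theorem \ref{QE}]
By scaling and translation in time, we may take $R=1$ and $t_0=0$. All constants in this proof depend only on $n,s,p$. Set
\[
\xi(x,t)=(1-|x|^2)(1+t)^{\frac1{2s}},\qquad k=np+2s,\qquad M=\max_{\overline{B_1}\times[-1,0]}\frac{\xi^ku^p}{w}.
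\]
We may assume $M>0$. The maximum is then attained at a point $(\bar x,\bar t)$ where $\xi>0$ and $u>0$. Since $\xi\ge\frac34$ on $B_{1/2}\times\{0\}$, it suffices to prove
\begin{equation}\label{goal}
M\le C\,\frac{\|u(\cdot,\bar t)\|_1^p}{\|w(\cdot,\bar t)\|_1}.
\end{equation}
Let $\rho=\frac14\xi(\bar x,\bar t)\le\frac14$ and $B=B_\rho(\bar x)\subset B_1$. Define
\[
a(y)=\frac{u(y,\bar t)}{u(\bar x,\bar t)},\qquad b(y)=\frac{w(y,\bar t)}{w(\bar x,\bar t)},\qquad \alpha=\|a\|_1>0,\qquad\beta=\|b\|_1>0.
\]

\emph{Step 1. The inequality at the maximum point.}
At $(\bar x,\bar t)$ we have $k\xi_t/\xi+pu_t/u-w_t/w\ge0$. Moreover $\xi_t/\xi=\frac1{2s(1+\bar t)}\le C\rho^{-2s}$, because $\xi^{2s}\le1+t$. Hence \eqref{hyp} gives
\begin{equation}\label{e1}
P.V.\int_{\R^n}\big[b-1-p(a-1)\big](y)\,K(\bar x-y)\,dy\le\frac{w_t}w-p\frac{u_t}u\le C\rho^{-2s}.
\end{equation}
For $y\in B$ put
\[
\zeta(y)=\Big(\frac{1-|y|^2}{1-|\bar x|^2}\Big)^{-\frac k{p-1}}.
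\]
The fraction lies in $[\frac12,\frac32]$, since $\big||y|^2-|\bar x|^2\big|\le2\rho\le\frac12(1-|\bar x|^2)$. Thus $\zeta(\bar x)=1$, $\zeta\ge c$ and $|D^2\zeta|\le C\rho^{-2}$ in $B$. It follows that
\begin{equation}\label{e2}
\Big|P.V.\int_B(\zeta(y)-1)K(\bar x-y)\,dy\Big|\le C\rho^{-2s}.
\end{equation}
The maximality of $(\bar x,\bar t)$ implies $b\ge\zeta^{1-p}a^p$ in $B$. By Young's inequality,
\[
E:=b-pa+(p-1)\zeta\ge\zeta^{1-p}a^p+(p-1)\zeta-pa\ge0\qquad\text{in }B.
\]
The bracket in \eqref{e1} equals $E-(p-1)(\zeta-1)$ in $B$, and it is at least $b-pa$ outside $B$. Outside $B$ we also have $1+|y|\le3|\bar x-y|/\rho$, so
\[
\int_{B^c}a(y)K(\bar x-y)\,dy\le C\rho^{-n-2s}\alpha.
\]
Combining this with \eqref{e1} and \eqref{e2}, we obtain
\begin{equation}\label{e3}
\int_BE(y)K(\bar x-y)\,dy+\int_{B^c}b(y)K(\bar x-y)\,dy\le C_1\rho^{-2s}(1+\rho^{-n}\alpha).
\end{equation}

\emph{Step 2. We show that $\alpha\ge c\rho^n$.}
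We may assume $\alpha\le\rho^n$. Since $b\ge0$ and $\zeta\ge c$, there is $\sigma=\sigma(n,s,p)>0$ such that $E\ge\sigma$ at all points of $B$ where $a\le\sigma$. By Chebyshev's inequality,
\[
|\{y\in B\mid a(y)>\sigma\}|\le C_2\alpha.
\]
Define $r$ by $|B_r|=2C_2\alpha$. It is enough to show that $r\ge c\rho$. If $r<\rho$, then $E\ge\sigma$ on at least half of $B_r(\bar x)$, and \eqref{e3} yields
\[
c\,r^{-2s}\le\int_{B_r(\bar x)}E(y)K(\bar x-y)\,dy\le2C_1\rho^{-2s}.
\]
Hence $r\ge c\rho$ in all cases.

\emph{Step 3. Conclusion.}
We have $K(\bar x-y)\ge C_{n,s}(1+|y|)^{-n-2s}$ for all $y$, and $b\le E+pa$ in $B$. By \eqref{e3} and Step 2,
\[
\beta\le p\alpha+C\rho^{-2s}(1+\rho^{-n}\alpha)\le C\rho^{-n-2s}\alpha.
\]
Using Step 2 once more, we get $\alpha^p/\beta\ge c\rho^{n+2s}\alpha^{p-1}\ge c\rho^k$. Therefore
\[
M=(4\rho)^k\frac{u^p(\bar x,\bar t)}{w(\bar x,\bar t)}\le C\,\frac{\alpha^pu^p(\bar x,\bar t)}{\beta\,w(\bar x,\bar t)},
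\]
which is \eqref{goal}.
\end{proof}

In an unbounded domain a supremum need not be attained, so we use a standard perturbation. Fix $\psi\in C_c^\infty(\R^{n+1})$ with $0\le\psi\le1=\psi(0)$.

\begin{lemma}\label{PERT}
Let $F\subset\R^n$ be closed, and let $W$ be continuous on $F\times(-\infty,T']$ with finite supremum $M$. For each $\ep>0$ there are a translate $\psi_\ep$ of $\psi$ and a point $(x,t)\in F\times(-\infty,T']$ such that $W(x,t)>M-\ep$ and
\[
G(y):=(W+\ep\psi_\ep)(x,t)-(W+\ep\psi_\ep)(y,t)\ge\max\{0,\,M-\ep-W(y,t)\},\qquad y\in F.
\]
Moreover, $\partial_tW(x,t)\ge-C\ep$ if the left derivative exists.
\end{lemma}

\begin{proof}
Center $\psi_\ep$ at a point where $W>M-\ep$. Then $W+\ep\psi_\ep$ exceeds $M$ at that point and is at most $M$ outside a compact set. So it attains a maximum larger than $M$, and any maximum point has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MP}]
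Apply Lemma \ref{PERT} with $F=\overline{\Sigma_\lambda}$ and $\ep<M/4$. Then $W(x,t)>\frac34M$, so $x\in\Sigma_\lambda\cap\Omega$ and $d:=\lambda-x_1\in(0,\lambda)$. Put
\[
J(y)=K(x-y)-K(x-y^\lambda),
\]
which is positive in $\Sigma_\lambda$. We have $\int_{\Sigma_\lambda}K(x-y^\lambda)\,dy=c_0d^{-2s}$, so antisymmetry gives
\begin{equation}\label{anti}
(-\Delta)^sW(x,t)=P.V.\int_{\Sigma_\lambda}(W(x,t)-W(y,t))J(y)\,dy+\frac{2c_0W(x,t)}{d^{2s}}.
\end{equation}
Furthermore,
\[
\Big|P.V.\int_{\Sigma_\lambda}(\psi_\ep(x,t)-\psi_\ep(y,t))J(y)\,dy\Big|\le\|(-\Delta)^s\psi\|_{L^\infty}+2c_0d^{-2s}.
\]
Since $d<\lambda$, it follows that
\[
\cH W(x,t)\ge\int_{\Sigma_\lambda}G(y)J(y)\,dy+\frac{\frac32c_0M-C\ep}{d^{2s}},
\]
with $C$ independent of $\ep$. Choose $\ep$ so that $C\ep\le\frac12c_0M$. We have $G\ge0$ in $\Sigma_\lambda$, and $G(y)\ge-W(y,t)=W(y^\lambda,t)$. Restricting the integral to $\{y_1<0\}$ and substituting $y\mapsto y^\lambda$ proves the theorem.
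\end{proof}

\section{Liouville type theorems in a half space}

We begin with a lemma that will give both lower and upper bounds for local averages of $u$. Fix $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, $\varphi>0$ on $\overline{B_{1/2}}$ and $\int\varphi=1$. For a solution $u$ of \eqref{P} and a ball $B_1(z)\subset\Omega$, set
\[
Y_z(t)=\int_{\R^n}u(y,t)\varphi(y-z)\,dy.
\]

\begin{lemma}\label{AV}
For each $D>0$ there are $c,C>0$, independent of $u$ and $z$, such that
\[
Y_z'(t)\ge\int_{\R^n}f(u(y,t))\varphi(y-z)\,dy-CY_z(t)+c\int_{B_D(z)}u(y,t)\,dy.
\]
\end{lemma}

\begin{proof}
The function $(-\Delta)^s\varphi$ is continuous, and it is negative wherever $\varphi=0$. Hence $\varphi$ has a positive minimum on the compact set $\{(-\Delta)^s\varphi\ge0\}$. For large $C$, the function $C\varphi-(-\Delta)^s\varphi$ is therefore positive everywhere, and it is at least some $c>0$ in $B_D$. Now multiply the equation by $\varphi(\cdot-z)$, integrate, and move $(-\Delta)^s$ onto $\varphi$.
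\end{proof}

\begin{proof}[Proof of Theorem \ref{MON}]
Fix $T'<T$ and $\Lambda\ge1$. For $0\le\lambda\le\Lambda$ let
\[
W_\lambda(x,t)=u(x,t)-u(x^\lambda,t),\qquad M(\lambda)=\sup_{\overline{\Sigma_\lambda}\times(-\infty,T']}W_\lambda\in[0,\infty).
\]
We will show that $M\equiv0$. Constants may depend on $u$, $\Lambda$ and $T'$, but not on $\lambda$. By Lemma \ref{UC} in the Appendix, $u$ is uniformly continuous on $\overline{\Sigma_{2\Lambda}}\times(-\infty,T']$.

\emph{Step 1. An upper bound for averages of $u$.}
Suppose that $M(\lambda)>0$. Define
\[
\kappa(r)=\max_{[0,r]}(f')_+.
\]
This function is continuous and nondecreasing, and $\kappa(0)=0$. Let $(x,t)$ be the point given by Theorem \ref{MP} for $W_\lambda$, and put $d=\lambda-x_1$. Since $0\le u(x^\lambda,t)<u(x,t)$, we have $\cH W_\lambda(x,t)\le\kappa(u(x,t))M(\lambda)$. Also $W_\lambda=u$ in $\{y_1>2\lambda\}$. Thus
\begin{equation}\label{m1}
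\frac{c_0M(\lambda)}{d^{2s}}+\int_{\{y_1>2\lambda\}}u(y,t)\big(K(x^\lambda-y)-K(x-y)\big)\,dy\le\kappa(u(x,t))M(\lambda).
\end{equation}
The integrand is nonnegative, so $c_0d^{-2s}\le\kappa(u(x,t))$. Since $d\le\Lambda$, $\kappa(0)=0$ and $u$ is bounded in slabs, there are $\delta,d_0>0$, independent of $\lambda$, such that
\begin{equation}\label{m2}
u(x,t)\ge\delta,\qquad d\ge d_0.
\end{equation}
For $y_1>2\Lambda$ we have
\[
|x-y|^2-|x^\lambda-y|^2=4d(y_1-\lambda)\ge4d_0\Lambda.
\]
So the difference of kernels in \eqref{m1} has a positive lower bound when $y_1>2\Lambda$ and $|x-y|$ is bounded. Consequently, for each $D>0$,
\begin{equation}\label{m3}
\int_{B_1(z)}u(y,t)\,dy\le C_DM(\lambda)\qquad\text{whenever }z_1\ge2\Lambda+1,\ |z-x|\le D.
\end{equation}

\emph{Step 2. A gap in the values of $M$.}
By \eqref{m2} and uniform continuity, $u\ge\delta/2$ in $B_r(x)\times[t-r,t]$ for some $r\in(0,1)$ independent of $\lambda$. Take $z=(2\Lambda+1,x')$ and $D=2\Lambda+2$, so that $B_r(x)\subset B_D(z)$. Since $u$ is bounded in slabs and $f(0)=0$, we have $f(u)\ge-Cu$ in $B_1(z)\times(-\infty,T']$. Lemma \ref{AV} now gives
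\[
Y_z'\ge-CY_z+c\qquad\text{on }[t-r,t].
\]
As $Y_z(t-r)\ge0$, it follows that $Y_z(t)\ge c(1-e^{-Cr})/C$. Comparing with \eqref{m3}, we find $m_0>0$ such that
\begin{equation}\label{gap}
M(\lambda)\in\{0\}\cup[m_0,\infty)\qquad\text{for all }\lambda\in[0,\Lambda].
\end{equation}

\emph{Step 3. Moving the plane.}
Since $u\ge0$ and $u=0$ for $x_1\le0$, we have $M(0)=0$ and
\[
M(\lambda)=\sup\big\{u(\lambda-\ell,x',t)-u(\lambda+\ell,x',t)\ \big|\ 0\le\ell\le\Lambda,\ x'\in\R^{n-1},\ t\le T'\big\}.
\]
Uniform continuity of $u$ shows that $M$ is continuous on $[0,\Lambda]$. By \eqref{gap}, $M\equiv0$. As $\Lambda$ and $T'$ are arbitrary, $u$ is nondecreasing in $x_1$.

Finally, suppose that $W_\lambda(x,t)=0$ with $0<x_1<\lambda$. Then $\cH W_\lambda=0$ at this point by the equation, and $\partial_tW_\lambda=0$ because $W_\lambda\le0$ in $\Sigma_\lambda$. By \eqref{anti}, $W_\lambda(\cdot,t)\equiv0$. Hence $u(y,t)=0$ for $y_1>2\lambda$, and monotonicity gives $u(\cdot,t)\equiv0$.
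\end{proof}

We record three consequences of \eqref{F}. Dividing $rf'(r)\ge pf(r)$ by $r$ and letting $r\to0$ gives $f'(0)\le0$. Next, $f(r)/r^p$ is nondecreasing and positive for large $r$, while $f(r)\ge f'(0)r$. Hence
\begin{equation}\label{f1}
f(r)\ge cr^p-Cr,\qquad r\ge0.
\end{equation}
Finally, $f'(\tau)\ge pf(\tau)/\tau\ge pf(r)/r$ for $\tau\ge r>0$. Integrating in $\tau$ gives
\begin{equation}\label{f2}
f(r+w)-f(r)\ge p\,\frac{f(r)}r\,w,\qquad r>0,\ w\ge0.
\end{equation}

The next lemma is Kaplan's argument \cite{K}.

\begin{lemma}\label{KAP}
Let $f$ satisfy \eqref{F}, let $u$ solve \eqref{P}, and let $T'<T$. There is $A>0$ such that
\begin{equation}\label{kap}
\int_{B_{1/2}(z)}u(y,t)\,dy\le A
\end{equation}
for all $t\le T'$ and all $z$ with $B_1(z)\subset\Omega$.
\end{lemma}

\begin{proof}
Lemma \ref{AV}, \eqref{f1} and Jensen's inequality give $Y_z'\ge cY_z^p-CY_z$. There is $A_0$, independent of $z$, such that a function satisfying this inequality blows up in time less than $T-T'$ once it reaches $A_0$. Hence $Y_z<A_0$ on $(-\infty,T']$.
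\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We first reduce (a) to (b). Under (a), the bound \eqref{kap} holds for all $z\in\R^n$ after enlarging $A$: use Lemma \ref{KAP} if $z_1\ge1$, and boundedness in slabs otherwise. Summing over a lattice of balls gives \eqref{tail}. Since $f'(0)\le0$, Theorem \ref{MON} yields (b).

Now assume (b). The argument is the same for every epigraph $\Omega$ as in Theorem \ref{EPI}, so we give it in that generality. The half space is the case $g=0$, $L=1$. Fix $t_0<T$ and let
\[
U(x',t)=\lim_{x_1\to+\infty}u(x_1,x',t)\in[0,\infty].
\]

\emph{Step 1. Integral bounds.}
Every ball can be moved into $\Omega$ by a translation in the direction $e_1$, and this does not decrease the integral of $u$ over it. So \eqref{kap} holds for all $z\in\R^n$ and $t\le t_0$. By monotone convergence it holds for $U$ as well. In particular, $U(x',t_0)<\infty$ for almost every $x'$. Summing over a lattice of balls, we obtain
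\begin{equation}\label{n1}
\|u(\cdot,t)\|_R\le CA,\qquad \int_{B_D^c}\frac{u(y,t)}{(R+|y|)^{n+2s}}\,dy\le CAD^{-2s}
\end{equation}
for $t\le t_0$, $R\ge1$ and $D\ge2$, with $C=C(n,s)$.

\emph{Step 2. A lower bound from the exterior condition.}
Let $R\ge1$, $D\ge2$ and $h=D+2L(R+D)$. Put
\[
w_h(x,t)=u(x+he_1,t)-u(x,t)\ge0.
\]
We claim that
\begin{equation}\label{n2}
\|w_h(\cdot,t)\|_R\ge c_1R^{2s}\int_{B_D}\frac{u(y,t)}{(R+|y|)^{n+2s}}\,dy,\qquad c_1=c_1(n,s,L)>0.
\end{equation}
Fix $|y'|<D$ and let $m=L(R+|y'|)$. If $-2m\le y_1\le-m$, then $y\notin\Omega$ and $y_1+h\ge D$. Hence $w_h(y,t)\ge u(D,y',t)$ on this segment. There we also have $R+|y|\le(1+2L)(R+|y'|)$, so
\[
\int_{-2m}^{-m}\frac{dy_1}{(R+|y|)^{n+2s}}\ge c\,(R+|y'|)^{1-n-2s}\ge c_1\int_{\R}\frac{dy_1}{(R+|y|)^{n+2s}}.
\]
Since $u(D,y',t)\ge u(y_1,y',t)$ for all $y_1\le D$, integration in $y'$ proves \eqref{n2}.

\emph{Step 3. Application of the quotient estimate.}
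Fix $R\ge1$ and let $I=[t_0-R^{2s},t_0]$. Since $u$ is bounded on the compact set $\overline{B_R}\times I$, there is $\mu\ge0$ such that $\mu\ge pf(u)/u$ at all points of this set where $u>0$. For $\ep>0$ define
\[
w(x,t)=w_h(x,t)+\ep e^{\mu(t-t_0+R^{2s})},\qquad (x,t)\in\R^n\times I.
\]
Then $w\ge w_h+\ep>0$. If $(x,t)\in B_R\times I$ and $u(x,t)>0$, then both $x$ and $x+he_1$ lie in $\Omega$. By \eqref{f2},
\[
\cH w=f(u+w_h)-f(u)+\mu\ep e^{\mu(t-t_0+R^{2s})}\ge p\,\frac{f(u)}u\,w=p\,\frac{\cH u}{u}\,w.
\]
Thus \eqref{hyp} holds. The norm $\|\cdot\|_R$ of the constant $\ep$ is a fixed positive multiple of $\ep$. By \eqref{n1} and \eqref{n2}, we may therefore choose $D=D(\ep,R)$ so large that
\[
\|w(\cdot,t)\|_R\ge c_1\|u(\cdot,t)\|_R\qquad\text{for all }t\in I.
\]
Theorem \ref{QE}, \eqref{n1} and the inequality $w_h\le U-u$ now give
\[
u^p(x,t_0)\le CA^{p-1}\big(U(x',t_0)-u(x,t_0)+\ep e^{\mu R^{2s}}\big),\qquad x\in B_{R/2},
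\]
where $C=C(n,s,p,L)$. The number $\mu$ does not depend on $\ep$. Letting first $\ep\to0$ and then $R\to\infty$, we arrive at
\[
u^p(x,t_0)\le CA^{p-1}\big(U(x',t_0)-u(x,t_0)\big)\qquad\text{for all }x\in\R^n.
\]
At any $x'$ with $U(x',t_0)<\infty$, letting $x_1\to+\infty$ yields $U(x',t_0)=0$. By Step 1, $u(\cdot,t_0)=0$ almost everywhere, and hence everywhere by continuity. Since $t_0$ was arbitrary, $u\equiv0$.
\end{proof}

\section{Further Liouville type theorems}

Monotonicity in coercive epigraphs was studied by Dipierro, Soave and Valdinoci \cite{DSV}. For our class of solutions it follows quickly from Section 3.

\begin{proof}[Proof of Theorem \ref{EPI}]
Part (i) was established in the proof of Theorem \ref{MAIN}.

For (ii), translate so that $g\ge0$, and suppose that $u=u(x)\not\equiv0$. Then $u>0$ in $\Omega$, since at a zero in $\Omega$ we would have $(-\Delta)^su<0=f(0)$. For every $\Lambda$ the set $\Omega\cap\Sigma_\Lambda$ is bounded. Hence $u$ is bounded and uniformly continuous on $\overline{\Sigma_\Lambda}$.

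Fix $\Lambda\ge1$ and define $M(\lambda)$ as in the proof of Theorem \ref{MON}. Step 1 of that proof applies without change, because $x\in\Omega\cap\Sigma_\lambda$ implies $x^\lambda\in\Omega$. Fix a ball $B_1(z)\subset\Omega$ with $z_1\ge2\Lambda+1$. The point $x$ of Step 1 stays in the bounded set $\Omega\cap\Sigma_\Lambda$, so \eqref{m3} gives
\[
0<\int_{B_1(z)}u\,dy\le CM(\lambda)\qquad\text{whenever }M(\lambda)>0.
\]
This proves \eqref{gap}. Step 3 of the same proof then shows that $u$ is nondecreasing in $x_1$, which contradicts (i).
\end{proof}

\section{Appendix}

The following lemma is of a standard kind; compare \cite{CGW} for stationary solutions. We include a proof because $u$ need not be globally bounded.

\begin{lemma}\label{UC}
Under the assumptions of Theorem \ref{MON}, $u$ is uniformly continuous on $\overline{\Sigma_\Lambda}\times(-\infty,T']$ for all $\Lambda\ge1$ and $T'<T$.
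\end{lemma}

\begin{proof}
Throughout, $t\le T'$. Let $v=\chi(x_1)u$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(-\infty,\Lambda+4]$ and $\chi=0$ on $[\Lambda+5,\infty)$. Then $0\le v\le N$ for some $N$. In the slab $S=\{0<x_1<\Lambda+3\}$, condition \eqref{tail} gives
\[
|\cH v|=\Big|f(u)+\int_{\R^n}(u-v)(y,t)K(x-y)\,dy\Big|\le C_1.
\]

We will use the following observation twice. Let $W$ be continuous on $\R^n\times(-\infty,T']$ with supremum $M\in(0,\infty)$, and regular wherever $W>M/2$. Let $J$ be integrable with $0\le J\le K$. Then at some point with $W(x,t)>M/2$ we have
\begin{equation}\label{a1}
\cH W(x,t)\ge\int_{\R^n}(M-W(y,t))J(x-y)\,dy-1.
\end{equation}
Indeed, Lemma \ref{PERT} with $F=\R^n$ gives $\cH W(x,t)\ge\int G(y)J(x-y)\,dy-C\ep$, and it suffices to take $\ep$ small.

\emph{Step 1. Decay at the boundary.}
Recall that $(-\Delta)^s(x_1)_+^s=0$ in $\R^n_+$; see \cite{RS}. We have $(x_1)_+^{s/2}\le\frac12(1+(x_1)_+^s)$, with equality only at $x_1=1$. By homogeneity it follows that
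\[
(-\Delta)^s(x_1)_+^{s/2}=c_sx_1^{-3s/2}\quad\text{in }\R^n_+,\qquad c_s>0.
\]
Let $W=v-A_1(x_1)_+^{s/2}$, where $A_1\ge N$ and $A_1c_s\ge C_1+2$. Wherever $W>0$ we have $0<x_1<1$, and so $\cH W\le-2$. By \eqref{a1} with $J=0$, the supremum of $W$ cannot be positive. Hence
\begin{equation}\label{a2}
v\le A_1(x_1)_+^{s/2}.
\end{equation}

\emph{Step 2. Continuity in $x$.}
Let $\theta$ be smooth, $0\le\theta\le N$, with $\theta=0$ on $(-\infty,\Lambda+1]$ and $\theta=N$ on $[\Lambda+2,\infty)$. For $h\in\R^n$ with $0<|h|<1$, put
\[
W(x,t)=v(x+h,t)-v(x,t)-\theta(x_1),\qquad M=\sup W.
\]
Suppose that $M>2A_1|h|^{s/2}$. Wherever $W>M/2$, we have $x_1<\Lambda+2$, and $x_1+h_1>|h|$ by \eqref{a2}. So both $x$ and $x+h$ lie in $S$, and $\cH W\le C$ at such points.

Apply \eqref{a1} with $J(y)=c\,r^{-n-2s}\varphi(y/r)$, where $c$ is so small that $J\le K$. Moving the translation by $h$ from $v$ onto $J$, we get
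\[
C\ge M\int_{\R^n}J\,dy-N|h|\int_{\R^n}|\nabla J|\,dy\ge cMr^{-2s}-C|h|r^{-1-2s}.
\]
The choice $r=|h|^{1/2}$ gives $M\le C(|h|^s+|h|^{1/2})$. Thus $M\le C|h|^{s/2}$ in all cases. Consequently,
\[
|u(x,t)-u(y,t)|\le C|x-y|^{s/2}\qquad\text{if }x_1,y_1\le\Lambda+1\text{ and }|x-y|<1.
\]

\emph{Step 3. Continuity in $t$.}
For $0<r<1$, let $v_r$ be the convolution of $v$ in $x$ with $r^{-n}\varphi(\cdot/r)$. If $r\le x_1\le\Lambda$, Step 2 gives $|u-v_r|\le Cr^{s/2}$. At the same points, the bounds on $v$ and $\cH v$ give $|\partial_tv_r|\le Cr^{-2s}$. For $x_1\le r$ we use \eqref{a2}. Altogether,
\[
|u(x,t)-u(x,\tau)|\le Cr^{s/2}+Cr^{-2s}|t-\tau|,\qquad x_1\le\Lambda,\quad t,\tau\le T'.
\]
Since $r$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
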